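\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[The divisibility property in class 3]{Finite $p$-groups of class 3 have the divisibility property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D45; 20D15; 20J06}
\keywords{Automorphisms of $p$-groups; nilpotent groups of class 3; divisibility property}
\begin{abstract}
We show that, for every prime $p$, the order of a finite $p$-group $G$ of class 3 divides the order of $\Aut(G)$. It even divides the order of a normal $p$-subgroup of $\Aut(G)$ acting trivially on $G/Z_2(G)$.
\end{abstract}
\maketitle

\section{\bf Introduction}
Let $G$ be a finite non-abelian $p$-group. One says that $G$ has the \emph{divisibility property} if $|G|$ divides $|\Aut(G)|$, or equivalently if $|Z(G)|$ divides $|\Out(G)|$. Problem 12.77 of \cite{K} asked whether this is always so. E. Schenkman \cite{S} stated it for groups of class 2, and R. Faudree \cite{F} gave a complete proof for them in 1968. The property is also known in several other families. These include the groups of exponent $p$ \cite{R}, of maximal class \cite{O}, with centre of order $p$ \cite{Ga}, with centre of index at most $p^4$ \cite{D}, and with an abelian maximal subgroup \cite{FT}.

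On the other hand, J. Gonz\'alez-S\'anchez and A. Jaikin-Zapirain \cite{GJ} constructed counterexamples for every prime. Y. Gan, B. Omirov and J. Ruan \cite{GOR} have shown that for $p\geq 7$ the order of $\Aut(G)$ can be smaller than any prescribed positive power of $|G|$. So the problem is now to decide which groups have the property (see \cite{FT}), and in particular how far Faudree's theorem extends. To our knowledge the case of class 3 has been open for every prime. We settle it here.\\

\noindent{\bf Theorem.} Let $p$ be any prime and let $G$ be a finite $p$-group of class exactly 3. Put $N=Z_2(G)\cap Z(G)\Phi(G)$. The automorphisms of $G$ acting trivially on $G/N$ and on $Z(G)/Z(G)^p$ form a normal $p$-subgroup of $\Aut(G)$ of order at least $|G|$. In particular, $|G|$ divides $|\Aut(G)|$.\\

The bound is attained by the semidihedral group of order 16. Together with \cite{F}, the Theorem shows that a non-abelian $p$-group without the divisibility property has class at least 4. We do not know whether class 4 occurs.

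M. Deaconescu asked whether $|\Aut(G)|\geq\varphi(|G|)$ for every finite group $G$, with equality only for cyclic groups \cite[Problem 15.43]{K}; here $\varphi$ is Euler's function. This holds for abelian groups (see \cite{BW}) and fails for nilpotent groups \cite{GJ}. Applying \cite{F} and the Theorem to the non-abelian Sylow subgroups, we obtain the following.\\

\noindent{\bf Corollary.} If $G$ is a finite nilpotent group of class at most 3, then $|\Aut(G)|\geq\varphi(|G|)$, with equality if and only if $G$ is cyclic.\\

We prove the Theorem by counting derivations of $G$ into a suitable abelian subgroup $A$ of $Z_2(G)$. The obstructions to their existence form a subgroup of $H^2(G/A,Z(G))$, and we bound the number of its cyclic factors of order at least $p^k$ for each $k$.

We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$, and $H^s$ is the subgroup generated by the $s$-th powers in $H$. Sections of $G$ are written multiplicatively. Groups of homomorphisms and cohomology groups are written additively.

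\section{\bf Preliminaries}
From now on $G$ is a finite $p$-group of class 3, $Z=Z(G)$ and $T=G/Z_2(G)$. The remarks below collect the tools needed in Section 3.

\begin{rem}\label{ranks}
Let $M$ be an additive finite abelian $p$-group, and put $\ell(M)=\log_p|M|$. Let $p^{e_1(M)}\geq p^{e_2(M)}\geq\cdots$ be the orders of the factors in a cyclic decomposition of $M$, with $e_\nu(M)=0$ when $\nu$ exceeds the rank. For $k\geq1$ let $\rho_k(M)$ be the rank of $p^{k-1}M$, that is, the number of $\nu$ with $e_\nu(M)\geq k$. Then
$$\ell(p^jM)=\sum_{k>j}\rho_k(M)\qquad(j\geq0).$$
The number $\rho_k$ does not increase on passing to a subgroup or a quotient. Hence $\rho_k(M_1+M_2)\leq\rho_k(M_1)+\rho_k(M_2)$ for $M_1,M_2\leq M$. Factoring out a cyclic subgroup lowers $\rho_k$ by at most 1.

If $L$ is a finite abelian $p$-group on which $M$ acts trivially, then $H^2(M,L)\cong\Ext(M,L)\oplus\Hom(\Lambda^2M,L)$ by the universal coefficient theorem. Decomposing into cyclic factors gives $\rho_k(\Lambda^2M)=\binom{\rho_k(M)}{2}$ and
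\begin{align*}
\rho_k(\Hom(M,L))&=\rho_k(M)\rho_k(L),\\
\rho_k(H^2(M,L))&=\binom{\rho_k(M)+1}{2}\rho_k(L).
\end{align*}
\end{rem}

\begin{rem}\label{extend}
We extend homomorphisms in two ways.

(a) Let $M_0\leq M$ and $L$ be finite abelian $p$-groups. If a homomorphism $\phi:M_0\to L$ maps $M_0\cap p^lM$ into $p^lL$ for all $l$, then it extends to $M$. Indeed, we may assume that $L$ is cyclic of order $p^l$. Then $\phi$ is defined on a subgroup of $M/p^lM$, and $L$ is an injective $\mathbb Z/p^l$-module.

(b) Let $G'\leq A\leq H\leq G$ with $A$ abelian, and write $H/A$ as a direct product of cyclic groups $\langle v_\nu A\rangle$ of orders $o_\nu$. The abelian group $H/H'$ is obtained from $A/H'$ by adjoining an $o_\nu$-th root of $v_\nu^{o_\nu}H'$ for each $\nu$. So let $\phi$ be a homomorphism from $A$ to an abelian group, trivial on $H'$, and suppose that $w_\nu^{o_\nu}=\phi(v_\nu^{o_\nu})$ for all $\nu$. Then $\phi$ extends to $H$ by $v_\nu\mapsto w_\nu$. In particular, if $(H')^s=1$ and $H^s\leq A$, then the $s$-th power map of $A$ extends to a homomorphism $H\to H^s$ with $v_\nu\mapsto v_\nu^s$.
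\end{rem}

\begin{rem}\label{class3}
The subgroup $G'$ lies in the centre of $Z_2(G)$, and
\begin{equation}\label{power}
[x^s,y]=[x,y]^s[x,y,x]^{\binom s2}
\end{equation}
for $x,y\in G$ and $s\geq 1$. The triple commutator induces a trilinear map on the abelian group $T$, and $x\in Z_2(G)$ exactly when $[x,y,z]=1$ for all $y,z$. It follows that $T$, $G'Z/Z$ and $\gamma_3(G)$ have the same exponent, which we denote by $p^e$. Here $e\geq1$. Since $G'Z/Z$ is a quotient of $\Lambda^2T$, we have $e_1(T)=e_2(T)=e$.

Suppose that $p^e$ divides $s$. Then $(x,y)\mapsto[x,y]^s$ is an alternating bilinear map $G\times G\to Z$. By \eqref{power}, we have $[x^s,y]=[x,y]^s$ if $p$ is odd, or $p^{e+1}$ divides $s$, or $x$ centralizes $G'$.

Let $p^g$ be the exponent of $G/Z$. Expanding $(xy)^{p^g}$ in this group of class 2 shows that $p^e$ divides $\binom{p^g}{2}$. Hence $(G')^{p^g}=1$ by \eqref{power}.
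\end{rem}

\begin{rem}\label{obstruction}
The following is a variant of the obstruction map of C. Wells \cite{W}. Extension theory was already applied to the divisibility problem by J. Buckley \cite{B}.

Let $A$ be an abelian subgroup with $G'Z\leq A\leq Z_2(G)$, and put
$$Q=G/A,\qquad U=A/Z,\qquad C=C_G(A),\qquad S=G/C.$$
A \emph{derivation} is a map $\delta:G\to A$ with $\delta(xy)=\delta(x)^y\delta(y)$. Let $P$ be the additive group of pairs $(\psi,\eta)$ such that $\psi$ is a $G$-endomorphism of $A$, $\eta\in\Hom(G,U)$, and $\eta(c)=\psi(c)Z$ for $c\in A$. Every derivation gives such a pair, by restriction to $A$ and reduction modulo $Z$.

Conversely, let $(\psi,\eta)\in P$. By lifting $\eta$ on a transversal of $A$, we find a map $\delta:G\to A$ such that
$$\delta(1)=1,\qquad \delta(x)Z=\eta(x),\qquad\delta(xc)=\delta(x)\psi(c)$$
for $x\in G$ and $c\in A$. The element $\delta(x)^y\delta(y)\delta(xy)^{-1}$ lies in $Z$, because $G$ acts trivially on $U$. It is unchanged when $x$ or $y$ is multiplied by an element of $A$, so it defines a 2-cocycle of $Q$. Two choices of $\delta$ differ by a map $Q\to Z$. We thus obtain a homomorphism
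$$f:P\longrightarrow H^2(Q,Z).$$
A pair comes from a derivation if and only if it lies in $\ker f$, and then it comes from exactly $|\Hom(Q,Z)|$ derivations.

Let $Y$ be the image of the inflation map $H^2(S,Z)\to H^2(Q,Z)$. If $\psi$ extends to a $G$-equivariant homomorphism $\psi':C\to A$ which lifts $\eta|_C$, then $f(\psi,\eta)\in Y$. Indeed, we may then choose $\delta$ with $\delta(xv)=\delta(x)\psi'(v)$ for all $v\in C$, and the cocycle depends only on $xC$ and $yC$.
\end{rem}

\begin{rem}\label{auto}
The automorphisms described in the Theorem act trivially on $G/Z\Phi(G)$ and on $Z\Phi(G)/\Phi(G)$. By Burnside's theorem on coprime automorphisms they form a $p$-group, which is clearly normal in $\Aut(G)$.

Suppose that $A\leq N$ in Remark \ref{obstruction}, and let $\delta$ be a derivation with $\delta(Z)\leq Z^p$. Then $x\mapsto x\delta(x)$ is an endomorphism of $G$ inducing the identity on $G/N$ and on $Z/Z^p$. It is unipotent on $G/\Phi(G)$, so it is one of the automorphisms in the Theorem. Therefore it suffices to find at least $|G|$ such derivations.
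\end{rem}

\section{\bf Proof of the Theorem}

\noindent{\bf Step 1. The choice of $A$.}
Let $e$ and $g$ be as in Remark \ref{class3}. Put $V=G/G'Z$ and
$$m=e_1(V),\qquad m'=e_2(V),\qquad n=e_1(Z),\qquad n'=e_2(Z).$$
We claim that
\begin{equation}\label{exps}
e\leq m'\leq m\leq g,\qquad e\leq n,\qquad g\leq n+e,\qquad g\leq m'+e.
\end{equation}
All but the last inequality follow from the facts that $T$ is a quotient of $V$, that $\gamma_3(G)\leq Z$, and that $Z_2(G)/Z$ has exponent at most $p^n$. For the last, put $s=p^{m'+e}$, so that $[x^s,y]=[x,y]^s$. The radical of this alternating map contains every $x$ with $x^{p^{m'}}\in G'Z$. The quotient of $G$ by the radical is therefore cyclic. So the map is trivial and $G^s\leq Z$.

Define
$$i=\max\{e,\ \lfloor g/2\rfloor,\ \min(m,n')\},\qquad t=p^i,\qquad B=G'ZG^t.$$
Then $B\leq N$ and $g\leq 2i+1$, and \eqref{exps} gives $i\leq\min(m,n)\leq g$. Choose $a,b\in G$ with $[a^{p^{g-1}},b]\neq1$, and let $A$ be maximal among the abelian subgroups of $B$ containing $a^t$. Then $G'Z\leq Z(B)\leq A$. We use the notation of Remark \ref{obstruction}, noting that $B\cap C=A$, and we write
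$$q_k=\rho_k(Q),\qquad u_k=\rho_k(U),\qquad r_k=\rho_k(Z).$$

Let $t'=t$ if $g\leq2i$, and $t'=pt$ if $g=2i+1$. Since $G^t\leq Z_2(G)$, we have $[x^{t'},y^t]=[x^{tt'},y]=1$ for all $x,y\in G$. Thus $G^{t'}\leq Z(B)\leq A$. The group $B/Z$ is abelian, and $A$ contains $G'$ and $a^t$. Hence $U$ has exponent $p^d$, where
$$d=\max(e,g-i)\leq\min(m',n).$$
In particular, $u_k\geq1$ exactly when $k\leq d$. We record four further facts.
\begin{enumerate}
\item[(A1)] Let $k\leq i$. Then $q_k\geq1$, and $q_k\geq2$ if $k\leq m'$. This holds because $Q$ maps onto $V/V^t$.
\item[(A2)] If $n'>i$, then $i=m$. Hence $A=B=G'Z$, $d=e$ and $g\leq2i$.
\item[(A3)] If $n'<i$, then $i=\max(e,\lfloor g/2\rfloor)$. Hence $d\geq i$.
\item[(A4)] Suppose that $u_k\geq2$, and that $k>g-i$ or $n'>i$. Then $q_k\geq\rho_k(T)\geq3$. Indeed, $U^{p^{k-1}}=(G'Z/Z)^{p^{k-1}}$ in either case, so $u_k\leq\binom{\rho_k(T)}{2}$.
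\end{enumerate}

\medskip
\noindent{\bf Step 2. Inner derivations.}
Let $X$ consist of the pairs $(\psi,\eta)\in P$ with $\psi$ trivial on $Z$ and $\eta$ trivial on $A$. Since $[A,G]\leq Z$, we may identify
$$X=\Hom(U,Z)\oplus\Hom(Q,U).$$
Put $\xi_k=\rho_k(X)=u_k(q_k+r_k)$. For $y\in G$, the derivation $x\mapsto[x,y]$ gives an element of $X\cap\ker f$. This defines a homomorphism $G\to X$ with kernel contained in $Z_2(G)$. So its image $I$ maps onto $T$. We prove the following.
\begin{enumerate}
\item[(I1)] If $k\leq\min(g-i,i)$, then $u_k\geq2$, unless $p=2$ and $g=e+1$.
\item[(I2)] If $k\leq\min(d,i)$, then $\rho_k(f(X))\leq \xi_k-2$.
\end{enumerate}

Put $h=\min(g-i,i)$. For (I1) we may assume that $h\geq1$, so that $g\geq e+1$, and that $p$ is odd or $g>e+1$. Remark \ref{class3} gives $[b^{p^{g-1}},a]=[a^{p^{g-1}},b]^{-1}\neq1$. Therefore $[a^t,b]$ has order $p^{g-i}$ and $[b^{t'},a]$ has order $p^h$. The homomorphism $U\to Z\times Z$ given by $cZ\mapsto([c,b],[c,a])$ sends $a^tZ$ to $([a^t,b],1)$ and $b^{t'}Z$ to $(1,[b^{t'},a])$. This proves (I1).

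For (I2), suppose first that $d=e$. Then $X$ has exponent $p^e$, and $\rho_e(I)\geq\rho_e(T)\geq2$. A free $\mathbb Z/p^e$-submodule of $X$ is a direct summand, so
\begin{equation}\label{split}
X=R\oplus X_1\quad\text{with}\quad(\mathbb Z/p^e)^2\cong R\leq I.
\end{equation}
As $f(R)=0$, (I2) follows.

Suppose next that $d=g-i>e$. Then $h=\min(d,i)\geq 1$ and $g>e+1$, so the two commutators above have the stated orders. Choose $\chi_1,\chi_2\in\Hom(Z,\mathbb Q/\mathbb Z)$ which are injective on $\langle[a^t,b]\rangle$ and $\langle[b^{t'},a]\rangle$ respectively. The elements $a^t$ and $b^{t'}$ have orders $p^{g-i}$ and $p^h$ modulo $Z$. Hence
$$(\psi,\eta)\longmapsto\big(p^{g-i-h}\chi_1(\psi(a^t)),\ \chi_2(\psi(b^{t'}))\big)$$
maps $X$ into $(p^{-h}\mathbb Z/\mathbb Z)^2$. It sends the elements of $I$ given by $b$ and $a$ to a basis. These two elements therefore generate a direct summand $(\mathbb Z/p^h)^2$ of $X/p^hX$. Since $\rho_k(M)=\rho_k(M/p^hM)$ for $k\leq h$, we get $\rho_k(X/I)\leq\xi_k-2$ for these $k$. This proves (I2).

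\medskip
\noindent{\bf Step 3. Pairs acting on the centre.}
We construct a subgroup $E\leq P$ with the following properties.
\begin{enumerate}
\item[(E1)] The maps $\psi|_Z$, for $(\psi,\eta)\in E$, form a subgroup of $\Hom(Z,Z^p)$ of order $|Z^t|$.
\item[(E2)] If $n'>i$, then $f(E)$ has rank at most $r_{i+1}$. If $n'\leq i$, then $f(E)$ is a cyclic subgroup of $Y$.
\item[(E3)] We have $\rho_k(f(E))=0$ if $k>g-i$, and also if $k\leq i$ and $u_k\leq1$.
\end{enumerate}
Fix a cyclic decomposition of $Z$, and let $\pi_\nu$, for $1\leq\nu\leq r_{i+1}$, be the projections onto its factors of order greater than $t$.

We first treat an exceptional case: $p=2$, $g=e+1$, $i=e$ and $U$ is cyclic. Here $U=G'Z/Z$ has order $t$, and $G^t\leq A=G'Z$. We claim that $(G'\cap Z)^t=1$. Let $c_0\in G'$ generate $U$. Since $G^{2t}\leq Z$, we may write
$$[x,y]\equiv c_0^{\lambda(x,y)},\qquad x^t\equiv c_0^{\epsilon(x)t/2}\pmod Z,$$
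where $\lambda$ is an alternating bilinear map into $\mathbb Z/t$ and $\epsilon(x)\in\{0,1\}$. Let $\chi\in\Hom(Z,\mathbb C^\times)$, and define a homomorphism $\kappa:G\to\{\pm1\}$ by $\kappa(x)=\chi([c_0,x]^{t/2})$. By \eqref{power},
$$\kappa(y)^{\epsilon(x)}=\chi([x,y]^t)\,\kappa(x)^{\lambda(x,y)}.$$
If $\kappa$ is trivial, then $\chi([x,y]^t)=1$ for all $x,y$. Otherwise let $\kappa(x)=-1$. Taking $y=x$ gives $\epsilon(x)=0$, and so $\chi([x,y]^t)=(-1)^{\lambda(x,y)}$ for all $y$. Such elements $x$ generate $G$, so this identity holds for all $x$ and $y$. In both cases the homomorphism $c\mapsto\chi(c^t)$ on $G'$ factors through $G'Z/Z$. As $\chi$ was arbitrary, the claim follows.

Thus $z\mapsto\pi_\nu(z^t)$ defines a homomorphism from $A/G'\cong Z/(G'\cap Z)$ to $Z^t$. Since $Q$ has exponent dividing $t$, it extends to a homomorphism $G\to Z$ by Remark \ref{extend}(b). These extensions are derivations. Their pairs generate a group $E\leq\ker f$, which satisfies (E1)--(E3).

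Assume now that we are not in the exceptional case. If $k\leq\min(g-i,i)$ and $u_k\leq1$, then (I1) forces $p=2$, $g=e+1$, $i=e$ and $k=1$, which is the exceptional case. So (E3) will follow once $p^{g-i}f(E)=0$. By Remarks \ref{extend}(b) and \ref{class3}, the $p^g$-th power map of $A$ extends to a homomorphism $\mu:G\to Z$.

Suppose that $n'>i$. Then $A^t\leq Z$ by (A2). Let $E$ be generated by the pairs $\theta_\nu=(\psi_\nu,0)$, where $\psi_\nu(c)=\pi_\nu(c^t)$. The pair $p^{g-i}\theta_\nu$ comes from the derivation $\pi_\nu\circ\mu$. Hence (E1)--(E3) hold.

Finally suppose that $n'\leq i$, so that $Z^t$ is cyclic. For $v\in C$ we have $v^t\in B\cap C=A$. Since $v$ centralizes $G'$, we also have
\begin{equation}\label{vt}
[v^t,x]=[v,x]^t\qquad(x\in G).
\end{equation}
In particular $(C')^t=1$. By Remark \ref{extend}(b), the $t$-th power map $\psi$ of $A$ extends to a homomorphism $\psi':C\to A$ with $\psi'(v)=v^t$ for all $v$ in some generating set of $C$. For these $v$, \eqref{vt} gives $\psi'(v^x)=v^t[v,x]^t=\psi'(v)^x$. So $\psi'$ is $G$-equivariant. It follows that
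$$[\psi'(v),x]=\psi'([v,x])=[v,x]^t=[v^t,x]$$
for all $v\in C$ and $x\in G$, that is, $\psi'(v)Z=v^tZ$.

Thus $v\mapsto v^tZ$ is a homomorphism from $C/G'$ to $U_1=(A\cap ZG^t)/Z$. We extend it to $G/G'$ by Remark \ref{extend}(a). To check the hypothesis, let $x^{p^l}\in C$. If $x^t\in A$, then $x^{p^lt}Z$ is a $p^l$-th power in $U_1$. Otherwise $x^t\notin C$, so $l\geq i+1$, and $x^{p^lt}\in Z$ because $g\leq2i+1$.

Let $\eta:G\to U_1$ be the extension, and let $E$ be generated by $\theta=(\psi,\eta)$. Then (E1) holds, and $f(\theta)\in Y$ by Remark \ref{obstruction}. The exponent of $U_1$ divides $p^{g-i}$, so $p^{g-i}\theta$ comes from the derivation $\mu$. This gives (E3).

\medskip
\noindent{\bf Step 4. The count.}
Put $J=f(X+E)$. Restriction to $Z$ is trivial on $X$, so (E1) gives $\ell(X+E)\geq\ell(X)+\ell(Z^t)$. By Remark \ref{obstruction}, there are at least $p^\sigma$ derivations $\delta$ with $\delta(Z)\leq Z^p$, where
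$$\sigma=\sum_k(q_kr_k+\xi_k)+\ell(Z^t)-\ell(J).$$
On the other hand,
$$\log_p|G|=\sum_k(q_k+u_k)+\sum_{k\leq i}r_k+\ell(Z^t).$$
By Remark \ref{auto}, it remains to prove that $\ell(J)\leq\sum_k\beta_k$, where
$$\beta_k=\begin{cases}
q_kr_k+\xi_k-q_k-u_k-r_k&\text{if }k\leq i,\\
q_kr_k+\xi_k-q_k-u_k&\text{if }k>i.
\end{cases}$$
Let $j=\min(n',i)$. In the last two steps we show that
\begin{equation}\label{goal}
\sum_{k\leq j}\rho_k(J)\leq\sum_{k\leq j}\beta_k\qquad\text{and}\qquad\ell(p^jJ)\leq\sum_{k>j}\beta_k.
\end{equation}

\medskip
\noindent{\bf Step 5. The range $k\leq j$.}
Here $r_k\geq2$. We first find integers $\alpha_1,\dots,\alpha_j$ with sum $\sum_{k\leq j}\rho_k(J)$ and with the following properties.
\begin{enumerate}
\item[(a)] If $u_k=0$, then $\alpha_k=0$.
\item[(b)] If $u_k=1$, or if $u_k\geq2$ and $k>g-i$, then $\alpha_k\leq\xi_k-2$.
\item[(c)] If $u_k\geq2$, then $\alpha_k\leq\xi_k+r_k-3$ and $\alpha_k\leq\binom{q_k+1}{2}r_k$.
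\end{enumerate}
Remark \ref{ranks} gives
\begin{equation}\label{two}
\rho_k(J)\leq\rho_k(f(X))+\rho_k(f(E)),\qquad\rho_k(J)\leq\binom{q_k+1}{2}r_k.
\end{equation}
If $n'\leq i$, then (I2), (E2) and (E3) show that we may take $\alpha_k=\rho_k(J)$.

Suppose that $n'>i$. Then $j=i\geq e=d$ and \eqref{split} applies. Let $\tau=e_3(T)\leq e$. Since $I=R\oplus(I\cap X_1)$ maps onto $T$, there is a cyclic subgroup $L\leq I\cap X_1$ of order $p^\tau$. The numbers $\varepsilon_k=\rho_k(X_1)-\rho_k(X_1/L)$ belong to $\{0,1\}$, vanish for $k>e$, and have sum $\tau$. Put
$$\alpha_k=\begin{cases}\rho_k(J)+\varepsilon_k-1&\text{if }k\leq\tau,\\ \rho_k(J)+\varepsilon_k&\text{if }k>\tau.\end{cases}$$
These numbers have the required sum. As $f(X)$ is a quotient of $X_1/L$, we have
$$\rho_k(J)+\varepsilon_k\leq\rho_k(X_1)+\rho_k(f(E)).$$
Here $\rho_k(X_1)$ is $\xi_k-2$ if $u_k\geq1$, and is $0$ otherwise. So (a) and (b) follow from (E3). If $u_k\geq2$, then $k\leq\tau$ by (A4). Now (c) follows from \eqref{two} and the bound $\rho_k(f(E))\leq r_{i+1}\leq r_k$.

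We next compare $\alpha_k$ with $\beta_k$, dropping the subscript $k$. We have
$$\beta=\xi+(q-1)(r-1)-u-1.$$
If $u=0$, then $\beta-\alpha=(q-1)(r-1)-1$. By (A1), this is at least $-1$, and it is non-negative when $k\leq m'$.

If $u\geq1$, then $k\leq d\leq m'$ and so $q\geq2$. We claim that $\beta\geq\alpha$, with strict inequality when $k>g-i$. For $u=1$, (b) gives $\beta-\alpha\geq(q-1)(r-1)\geq1$. For $2\leq u\leq(q-2)(r-1)+1$ we have $\beta\geq\xi+r-3>\xi-2$, and the claim follows from (b) and (c). For $u\geq(q-2)(r-1)+2$, the second bound in (c) gives
\begin{align*}
\beta-\alpha&\geq u(q+r-1)-\binom q2r-q-r\\
&\geq(q-2)(r-1)^2+\binom{q-1}{2}(r-2)\ \geq\ q-2.
\end{align*}
By (A4), $q\geq3$ when $k>g-i$. This proves the claim.

If $j\leq m'$, then every $\beta_k-\alpha_k$ is non-negative. If $j>m'$, then the negative differences have sum at least $-(j-m')$. In that case every $k$ with $g-i<k\leq e$ lies in our range and has $\beta_k-\alpha_k\geq1$. By \eqref{exps}, the number of these $k$ is $e-g+i\geq i-m'\geq j-m'$. So the first inequality in \eqref{goal} holds in both cases.

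\medskip
\noindent{\bf Step 6. The range $k>j$.}
If $g\leq 2i$, then $q_k=u_k=0$ for $k>i$. So if $n'>i$, both sides of the second inequality in \eqref{goal} are zero, by (A2) and \eqref{two}. We may therefore assume that $j=n'\leq i$.

Now $r_k\leq1$ for $k>j$, and $r_k=1$ for $j<k\leq\max(i,d)$. Also $q_k=u_k=0$ for $k>\max(i,d)$, since $t'=p^{\max(i,d)}$. Hence
\begin{equation}\label{betatop}
\beta_k=q_ku_k-1\quad(j<k\leq i),\qquad\beta_k=q_ku_k\quad(k>i).
\end{equation}

Commutation embeds $U$ in $\Hom(S,Z)$ and $S$ in $\Hom(U,Z)$. It follows that $\rho_k(S)=u_k=u_kr_k$ for $k>j$. The image of $S$ in $\Hom(U,Z)$ is the projection of $I$ to this summand of $X$. Comparing orders, we see that $p^jI$ projects onto $p^j\Hom(U,Z)$. Thus $p^jX=p^jI+p^j\Hom(Q,U)$.

Regard $\Hom(S,U)$ as a subgroup of $\Hom(Q,U)$, and put $J_0=f(\Hom(S,U)+E)$. Then $p^jJ/p^jJ_0$ is a quotient of $p^j\Hom(Q,U)/p^j\Hom(S,U)$, so
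\begin{equation}\label{top}
\ell(p^jJ)\leq\sum_{k>j}\big(q_ku_k-u_k^2+\rho_k(J_0)\big).
\end{equation}
By Remark \ref{obstruction} and (E2), we have $J_0\leq Y$. Hence $\rho_k(J_0)\leq\binom{u_k+1}{2}\leq u_k^2$ for $k>j$, and the last inequality is strict when $u_k\geq2$. By (A3), $u_k\geq1$ for $j<k\leq i$. In view of \eqref{betatop} and \eqref{top}, it only remains to show that $\rho_k(J_0)=0$ when $j<k\leq i$ and $u_k=1$.

Fix such a $k$, and put $s=p^{k-1}$. By (E3), $sf(E)=0$. We shall prove that $s\Hom(S,U)\leq I$. If $d>e$, then $d=g-i$ and $g>e+1$, so (I1) would give $u_k\geq2$. Hence $d=e$, and $U^s$ and $S^s$ are both cyclic of order $o=p^{e-k+1}$. The group $sI$ maps onto $T^s$, so its order is at least $o^2$. Its projection to $\Hom(U,Z)$ is isomorphic to $S^s$. Therefore the group
$$K=sI\cap\Hom(Q,U)$$
has order at least $o$.

Let $\eta\in K$. Then $\eta$ takes its values in $U^s$, and it lifts to a derivation $\delta$ which is trivial on $A$. Since $Q$ is abelian, $\delta(xy)=\delta(yx)$, that is,
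$$[\delta(x),y]=[\delta(y),x]\qquad(x,y\in G).$$
The subgroup $D=\{y\in G: y^s\in C\}$ centralizes $A^s$, and $G/D\cong S^s$. For $y\in D$ the left side above is trivial for all $x$, so $\delta(y)\in Z$. Thus $K\leq\Hom(G/D,U^s)$. The latter group has order $o$, so it equals $K$. It contains $s\Hom(S,U)$, which therefore lies in $I$. Hence $sJ_0=0$. This proves the second inequality in \eqref{goal}, and with it the Theorem. \hfill$\Box$

\end{document}
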